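\documentclass[aps,pre,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A Rigorous Energy Bracket for the 98-atom Lennard-Jones Cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest known energy of the 98-atom Lennard-Jones cluster is
$-543.665361\epsilon$, attained by the tetrahedral structure of Leary and Doye.
We prove that no arrangement of 98 atoms has an energy below $-655\epsilon$.
The best previous lower bound was $-1403\epsilon$, so the interval known to
contain the global minimum shrinks from $859\epsilon$ to less than
$112\epsilon$, and the tetrahedron has at least 83\% of the greatest possible
binding energy. The proof assumes nothing about the geometry of the cluster. It
combines a soft form of Blichfeldt's packing inequality with a Nash-type
inequality that accounts for the surface. It also improves the published lower
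bound at every size from 18 to 1800 atoms. We do not find a lower structure,
nor do we prove that the tetrahedron is optimal.
\end{abstract}
\maketitle

Lennard-Jones (LJ) clusters are a standard model of rare gas clusters and a
standard test of global optimization. The problem is to find the lowest value
$E_N$ of
\begin{equation}
E=4\epsilon\sum_{i<j}\left[\left(\frac{\sigma}{r_{ij}}\right)^{12}
-\left(\frac{\sigma}{r_{ij}}\right)^{6}\right]
\end{equation}
over all positions of $N$ atoms in three dimensions. Below, energies are in
units of $\epsilon$ and lengths are in units of $2^{1/6}\sigma$.

Lattice searches \cite{Northby} and basin-hopping \cite{WalesDoye} have produced
putative global minima over a wide range of sizes \cite{CCD}. Each of them gives
only an upper bound on $E_N$, and LJ$_{98}$ shows why the distinction matters.
An icosahedral structure had survived several searches before Leary and Doye
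\cite{LearyDoye} found a tetrahedral one below it, giving
$E_{98}\le-543.665361$. To our knowledge this record still stands, but a search
cannot say how much lower an undiscovered structure might lie.

That question needs lower bounds, of which there have been three kinds. Firstly,
computer-assisted methods have solved very small clusters. Kuznetsov and
Sahinidis reached $N=6$ \cite{KS}, and Shen \cite{Shen} and Li \cite{Li} have
recently settled $N=7$. Secondly, averaging over subclusters extends such
results to larger sizes \cite{KS}, although the resulting bounds grow as $N^2$.
Thirdly, there are bounds of the form $E_N\ge-BN$. Schachinger {\it et al.}\
obtained $B=41.66$ \cite{Schachinger}, and Yuhjtman reduced this to $14.316$
\cite{Yuhjtman}. The best bound that we know of combines these results
\cite{Li}:
\begin{equation}\label{eq:old}
E_N\ge\max\left\{-16.50539\,\frac{N(N-1)}{42},\ -14.316\,N\right\}
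\qquad(N\ge7).
\end{equation}
At $N=98$ it gives about $-1403$.

Here we prove that
\begin{align}
E_N&\ge-6.3335\,N-0.003568\,N^2 &&(N\le98),\label{eq:small}\\
E_N&\ge-8.676\,N+10.94\,N^{2/3}-8-0.003568\,N^2 &&(N\ge98).\label{eq:large}
\end{align}
Together with the energy of the tetrahedron, Eq.~(\ref{eq:small}) gives
\begin{equation}\label{eq:main}
-655<E_{98}\le-543.665361 .
\end{equation}
The upper end is that of Ref.~\cite{LearyDoye}, and the lower end is new. It
removes 87\% of the interval left open by Eq.~(\ref{eq:old}).

No improvement of the constant $B$ could give Eq.~(\ref{eq:main}). Large
face-centred-cubic (fcc) clusters force $B\ge8.61$ \cite{Schachinger}, so a bound
$-BN$ cannot rise above $-843$ at $N=98$. One has to prove that the cluster pays
for its surface. To do so we replace the atoms by a smooth density. Part of the
short-range repulsion penalizes this density wherever it exceeds a ceiling. The
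remaining energy is bounded below by a bulk term and a square-gradient term, and
a density under a ceiling must pay a gradient cost in falling to zero.

The result is not special to $N=98$. Equations (\ref{eq:small}) and
(\ref{eq:large}) are stronger than Eq.~(\ref{eq:old}) for all
$18\le N\le1800$. Table~\ref{tab:sizes} gives examples for each of the known
morphologies.

\begin{table}[h]
\caption{\label{tab:sizes}Lowest known energies \cite{CCD,LearyDoye} and lower
bounds. The last column is the fraction of the optimal binding energy that the
known structure is now guaranteed to have.}
\begin{ruledtabular}
\begin{tabular}{rlrrrr}
$N$&structure&lowest known&Eq.~(\ref{eq:old})&this work&fraction\\ \hline
38&fcc&$-173.93$&$-544.1$&$-245.9$&0.70\\
55&icosahedral&$-279.25$&$-787.4$&$-359.2$&0.77\\
75&decahedral&$-397.49$&$-1073.7$&$-495.1$&0.80\\
98&tetrahedral&$-543.67$&$-1403.0$&$-655.0$&0.83\\
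102&decahedral&$-569.36$&$-1460.3$&$-691.3$&0.82\\
147&icosahedral&$-876.46$&$-2104.5$&$-1055.8$&0.83
\end{tabular}
\end{ruledtabular}
\end{table}

The proof draws on several earlier ideas. Bounding a potential from below by a
function with a controlled Fourier transform is classical \cite{Ruelle}, and is
the basis of the linear programming bounds of Cohn, Elkies and Kumar
\cite{CohnElkies,CohnKumar}. Our smoothing kernel is the one that Blichfeldt
used for hard spheres \cite{Blichfeldt}. Paying for overlaps out of the repulsion
is Yuhjtman's idea \cite{Yuhjtman}, and our surface estimate adapts Carlen and
Loss's proof of the sharp Nash inequality \cite{CarlenLoss}. The additions here
are the overlap bound (\ref{eq:overlap}), the surface inequality with a ceiling
(\ref{eq:surface}), and the explicit functions that tie them to the LJ
potential.

The argument has four steps. Throughout, ${\bf r}_1,\dots,{\bf r}_N$ are
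arbitrary distinct points, $u_+=\max(u,0)$, sums over $i\ne j$ run over ordered
pairs, and
\[
\Phi(u)=u\,(u-1)_+ ,
\]
which is convex for $u\ge0$.

\medskip
The first step sets the ceiling. For $R>0$ define
\[
w({\bf y})=\left(1-\frac{|{\bf y}|^2}{R^2}\right)_+,\qquad
W=\int w=\frac{8\pi R^3}{15},\qquad
U_0({\bf y})=\sum_i w({\bf y}-{\bf r}_i).
\]
Let $d^2=2R^2$ and $\delta_{ij}=(1-r_{ij}^2/d^2)_+$. We claim that
\begin{equation}\label{eq:overlap}
\int\Phi(U_0)\le\frac{W}{4\sqrt2}\sum_{i\ne j}
\frac{\delta_{ij}^{3/2}}{(1-\delta_{ij})^2}.
\end{equation}
When every $r_{ij}\ge d$, this is Blichfeldt's inequality $U_0\le1$.

By scaling we may take $R=1$. Fix ${\bf y}$. For each atom within unit distance
of ${\bf y}$, put $a_i=w({\bf y}-{\bf r}_i)^{1/2}$ and form the unit vector
$X_i=({\bf r}_i-{\bf y},a_i)$ in four dimensions. Then
$X_i\cdot X_j=1-r_{ij}^2/2-(a_i-a_j)^2/2$. The last component of $\sum_i a_iX_i$
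is $U_0({\bf y})$, so
$U_0^2\le|\sum_ia_iX_i|^2=U_0+\sum_{i\ne j}a_ia_j\,X_i\cdot X_j$. Hence
\begin{equation}\label{eq:point}
\Phi(U_0)\le\sum_{i\ne j}a_ia_j\left[\delta_{ij}-\tfrac12(a_i-a_j)^2\right]_+ .
\end{equation}

Let $I$ be the integral over ${\bf y}$ of one term with $\delta=\delta_{ij}>0$,
and write $r=r_{ij}=[2(1-\delta)]^{1/2}$. In bipolar coordinates
$\rho_i=|{\bf y}-{\bf r}_i|$ and $\rho_j=|{\bf y}-{\bf r}_j|$, the volume element
is
\[
\frac{2\pi}{r}\,\rho_i\rho_j\,d\rho_i\,d\rho_j
=\frac{2\pi}{r}\,a_ia_j\,da_i\,da_j .
\]
Change variables to $b=a_ia_j$ and $\Delta=a_i-a_j$, for which
$|\partial(b,\Delta)/\partial(a_i,a_j)|=a_i+a_j\ge2\sqrt b$. The inequality
$\rho_i^2+\rho_j^2\ge r^2/2$ becomes $b\le(1+\delta-\Delta^2)/2$. Integrating
over $b$ and then putting $\Delta=\sqrt{2\delta}\,\zeta$ gives
\[
I\le\frac{2\pi}{5r}\int_{\Delta^2<2\delta}\left(\delta-\frac{\Delta^2}{2}\right)
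\left(\frac{1+\delta-\Delta^2}{2}\right)^{5/2}d\Delta
=\frac{\pi\delta^{3/2}}{10\,r}\int_{-1}^1(1-\zeta^2)
(1+\delta-2\delta\zeta^2)^{5/2}\,d\zeta .
\]
By convexity, the last factor is at most
$(1-\zeta^2)(1+\delta)^{5/2}+\zeta^2(1-\delta)^{5/2}$. The $\zeta$ integral is
therefore at most $\frac4{15}[4(1+\delta)^{5/2}+(1-\delta)^{5/2}]$. Taylor's
theorem gives
\[
4(1+\delta)^{5/2}+(1-\delta)^{5/2}
\le5\left(1+\tfrac32\delta+\tfrac{15}8\delta^2+\tfrac14\delta^3\right)
\le5(1-\delta)^{-3/2}.
\]
Thus $I\le W\delta^{3/2}/[4\sqrt2\,(1-\delta)^2]$, which proves
Eq.~(\ref{eq:overlap}).

\medskip
The second step supplies the surface energy. For $k>0$ and a nonnegative
integrable function $U\in H^1(\mathbb R^3)$, let
\[
Q_k(U)=\int\left(U^2-k^{-2}|\nabla U|^2\right).
\]
Put $\chi(p)=p-\arctan p$, and suppose that
\begin{equation}\label{eq:theta}
0\le p_1<p<p_2,\qquad \chi(p_2)-\chi(p_1)\le\pi,\qquad
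1-\frac{(p^3-p_1^3)(p_2^3-p^3)}{p^3\,(p_2^3-p_1^3)}\le\theta\le1 .
\end{equation}
We claim that whenever $\int U\le M:=4\pi p^3/(3k^3)$,
\begin{equation}\label{eq:surface}
Q_k(U)\le\theta\int U+(2-\theta)\int\Phi(U).
\end{equation}

Consider the shell with radii $R_1=p_1/k$ and $R_2=p_2/k$. Its nonconstant radial
Neumann eigenfunctions have the form $\sin(\kappa r-\phi)/r$, where
$\chi(\kappa R_2)-\chi(\kappa R_1)$ is a positive multiple of $\pi$. This
difference increases with $\kappa$, so Eq.~(\ref{eq:theta}) forces
$\kappa\ge k$. A radial function with mean $m$ on the shell therefore satisfies
\begin{equation}\label{eq:poincare}
\int_{\rm shell}\left(U^2-k^{-2}|\nabla U|^2\right)\le V_s\,m^2,
\end{equation}
where $V_s$ is the volume of the shell.

Suppose first that $U\le1$ and $\int U=M$. Symmetric decreasing rearrangement
preserves $\int U$ and $\int U^2$ and does not increase $\int|\nabla U|^2$
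\cite{LiebLoss}, so we may take $U$ to be radial and nonincreasing. Let $V_1$ be
the volume of the inner ball, and let $V_1-y$ be the integral of $U$ over it,
so that $y\ge0$. Put $D=M-V_1$, so that $0<D<V_s$. The mass outside the inner
ball is $D+y$, and hence $m\le(D+y)/V_s$. In the inner ball $m\le U\le1$, which
gives $U^2\le1+(1+m)(U-1)$. Beyond the shell $U^2\le mU$. Adding these
estimates to Eq.~(\ref{eq:poincare}),
\[
Q_k(U)\le V_1-(1+m)y+m(D+y)
\le V_1+\frac{D^2}{V_s}-y\left(1-\frac D{V_s}\right)
\le V_1+\frac{D^2}{V_s}\le\theta M .
\]

Next suppose that $U\le1$ and $0<\int U<M$. Dilate $U$ until its integral is $M$.
This leaves $\int U^2/\int U$ unchanged and lowers $\int|\nabla U|^2/\int U$, so
the original function again obeys $Q_k(U)\le\theta\int U$. For a general $U$,
apply this result to $\min(U,1)$, whose gradient is no larger than that of $U$.
Equation (\ref{eq:surface}) then follows because, for $u\ge1$,
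\[
u^2=1+\theta(u-1)+(u-1)(u+1-\theta)\le1+\theta(u-1)+(2-\theta)\Phi(u).
\]

The same argument with no inner ball needs no ceiling. Take $p_1=0$ and
$p_2=\mu=4.493409\ldots$, the solution of $\chi(\mu)=\pi$. Then
$Q_k(U)\le m\int U\le(\int U)^2/V_s$, that is,
\begin{equation}\label{eq:nash}
Q_k(U)\le\frac{3k^3}{4\pi\mu^3}\left(\int U\right)^2 .
\end{equation}
This is the sharp Nash inequality of Ref.~\cite{CarlenLoss}.

We shall use Eq.~(\ref{eq:surface}) with $p^3=\frac25Nx_0^3$. Here
$x_0^2=z_1^2/8=4.15218\ldots$, and $z_1=5.763459\ldots$, $z_2=9.0950\ldots$,
$\ldots$ are the positive zeros of the Bessel function $J_{5/2}$. For $N=98$ we
have $p^3=331.6658\ldots$, and we take $p_1=5.3$ and $p_2=8.511$. Then
$\chi(p_2)-\chi(p_1)=3.14147\ldots<\pi$, and the lower limit on $\theta$ in
Eq.~(\ref{eq:theta}) is $0.664299\ldots$. This value of $p$ also covers all
smaller $N$, since Eq.~(\ref{eq:surface}) only requires $\int U\le M$.

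For $N\ge98$ we may take $p_1=p-\eta$ and $p_2=p+\eta$ with $\eta=\pi/2$. Then
\[
\frac{(p^3-p_1^3)(p_2^3-p^3)}{p_2^3-p_1^3}
=\frac{(3p^2\eta+\eta^3)^2-9p^2\eta^4}{2(3p^2\eta+\eta^3)}
\ge\frac32p^2\eta-\eta^3 .
\]
We can therefore use
\begin{equation}\label{eq:thetaN}
\theta=0.6643\quad(N\le98),\qquad
\theta=1-\frac{3\pi}{4p}+\frac{\pi^3}{8p^3}\quad(N\ge98),
\end{equation}
with $p=1.50138\ldots\times N^{1/3}$ in the second expression. That expression
increases with $N$ from $0.671$ towards 1, so $2-\theta\le1.3357$ in both cases.

\medskip
The third step applies these inequalities to two explicit pair functions. Write
$t=r^2$, $\alpha=3.415$ and $s=\alpha t$, and define
\begin{align}
f_1(t)&=0.691\,(4.251-4.05s+0.3s^2-s^3)\,e^{-s},\label{eq:f1}\\
f_2(t)&=0.422\,(1.1-0.9t)\,e^{-0.9t},\label{eq:f2}\\
P(t)&=3.32\,(1.0133-t)_+^{3/2}\,t^{-2}.\label{eq:P}
\end{align}
For $f=f_1$ or $f_2$, the sum over all $i$ and $j$, including $i=j$, is
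\[
\langle f\rangle:=\sum_{i,j}f(r_{ij}^2)
=\int\frac{d^3k}{(2\pi)^3}\,\hat f(k)\,S({\bf k}),\qquad
S({\bf k})=\Big|\sum_je^{i{\bf k}\cdot{\bf r}_j}\Big|^2\le N^2 .
\]
The three-dimensional Fourier transform of $n!\,L_n^{1/2}(s)\,e^{-s}$, where
$L_n^{1/2}$ is a Laguerre polynomial, is $(\pi/\alpha)^{3/2}\xi^ne^{-\xi}$ with
$\xi=k^2/4\alpha$. It follows that
\begin{align*}
\hat f_1&=0.691\,(\pi/\alpha)^{3/2}\,(\xi-0.6)(\xi-4.8)^2\,e^{-\xi},\\
\hat f_2&=0.1688\,(\pi/0.9)^{3/2}\,(k^2/1.44-1)\,e^{-k^2/3.6}.
\end{align*}

Let $u$ be the sum of normalized Gaussians centred on the atoms, each with
transform $e^{-k^2/7.2}$. Then $\int u=N$ and
$\langle f_2\rangle=-0.1688\,(\pi/0.9)^{3/2}\,Q_{1.2}(u)$. By
Eq.~(\ref{eq:nash}),
\begin{equation}\label{eq:sum2}
\langle f_2\rangle\ge-0.005006\,N^2 .
\end{equation}

For $f_1$ we choose $R^2=z_1^2/(19.2\,\alpha)$, so that $d^2=1.01322\ldots$. In
terms of $x=kR$,
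\[
\hat f_1=AW\left(\frac{x^2}{x_0^2}-1\right)\left(1-\frac{x^2}{z_1^2}\right)^2
e^{-4.8x^2/z_1^2},\qquad
A=\frac{0.691\times13.824}{W}\left(\frac\pi\alpha\right)^{3/2}=13.9505\ldots
\]
The transform of $w$ is $WG(x)$, where \cite{Watson}
\[
G(x)=\frac{15\,[(3-x^2)\sin x-3x\cos x]}{x^5}
=\prod_{n\ge1}\left(1-\frac{x^2}{z_n^2}\right).
\]
Put $\Psi=G/(1-x^2/z_1^2)$ and $\gamma=-x_0^{-2}\ln\Psi(x_0)$. The alternating
power series of $G$ gives
\[
G(x_0)>1-\frac{x_0^2}{14}+\frac{x_0^4}{504}-\frac{x_0^6}{33264}>0.7354 .
\]
Hence $\gamma<0.0419$ and $\tau:=4.8/z_1^2-2\gamma>0.0607$. We claim that
\begin{equation}\label{eq:fourier}
\hat f_1\ge AW\left(\frac{x^2}{x_0^2}-1\right)G(x)^2e^{-\tau x^2}
\qquad\text{for }x^2\le138 .
\end{equation}
It is enough to show that $|\Psi|\ge e^{-\gamma x^2}$ for $x\le x_0$, and that
$|\Psi|\le e^{-\gamma x^2}$ for $x_0^2\le x^2\le138$.

By the product formula, $\ln\Psi$ is a concave function of $x^2$ for
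$x^2<z_2^2=82.7\ldots$. It agrees with $-\gamma x^2$ at $x=0$ and at $x=x_0$,
which gives both inequalities for $x^2\le82$. For $x^2\ge82$,
\[
|G(x)|\le15\,(x^4+3x^2+9)^{1/2}\,x^{-5}\le15.3\,x^{-3}.
\]
The function $x^3(x^2/z_1^2-1)\,e^{-0.0419x^2}$ is log-concave in $x^2$. It
exceeds $35$ at $x^2=82$ and $15.7$ at $x^2=138$, so it exceeds $15.3$ in
between. This proves Eq.~(\ref{eq:fourier}).

For $x^2>138$ we have $\hat f_1\ge0$. Extending Eq.~(\ref{eq:fourier}) to all
${\bf k}$ therefore changes the bound on $\langle f_1\rangle$ by at most $N^2$
times
\[
\frac{AW}{2\pi^2R^3}\,\frac{15.3^2}{x_0^2}\int_{\sqrt{138}}^\infty
\frac{e^{-\tau x^2}}{x^2}\,dx
\le\frac{4A}{15\pi}\,\frac{15.3^2}{x_0^2}\,
\frac{e^{-138\tau}}{2\tau\,138^{3/2}}<8\times10^{-5}.
\]
Let $U$ be the convolution of $U_0$ with the normalized Gaussian whose transform
is $e^{-\tau x^2/2}$. Then $|\hat U|^2=W^2G^2e^{-\tau x^2}S$, and we have shown
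that
\[
\langle f_1\rangle\ge-\frac AW\,Q_{x_0/R}(U)-0.00008\,N^2 .
\]

Now $\int U=NW$, which equals $4\pi p^3/(3k^3)$ for $k=x_0/R$ and
$p^3=\frac25Nx_0^3$. Also $\int\Phi(U)\le\int\Phi(U_0)$ by Jensen's inequality.
We may thus apply Eq.~(\ref{eq:surface}) and then Eq.~(\ref{eq:overlap}). A pair
with $r_{ij}^2=t$ contributes
\[
\frac{A(2-\theta)}{4\sqrt2}\,\frac{\delta_{ij}^{3/2}}{(1-\delta_{ij})^2}
=\frac{A(2-\theta)\,d}{4\sqrt2}\,\frac{(d^2-t)_+^{3/2}}{t^2}\le P(t),
\]
because the prefactor on the right of the equality is below $3.316$. Therefore
\begin{equation}\label{eq:sum1}
\langle f_1\rangle+\sum_{i\ne j}P(r_{ij}^2)\ge-A\theta N-0.00008\,N^2 .
\end{equation}

\medskip
The fourth step compares these functions with the pair potential, which in our
units is $v(t)=t^{-6}-2t^{-3}$. We claim that
\begin{equation}\label{eq:pair}
h(t):=v(t)+0.00205-f_1(t)-f_2(t)-P(t)>0\qquad\text{for all }t>0 .
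\end{equation}

For $t\ge10$ we have $v>-0.002$, $f_1<0$, $f_2<0$ and $P=0$, so $h>0$. For
$t\le0.7$ we multiply by $t^6$. Here $t^6v=1-2t^3\ge0.314$, while $t^6P$ is
increasing and below $0.14$. Moreover $f_1+f_2<3.41$ for $t\le0.3$. For
$t\ge0.3$ we have $f_1<0$ and $f_2<0.47$. Hence $t^6(f_1+f_2)<0.06$ for
$t\le0.7$, and again $h>0$.

The range $0.7\le t\le10$ is divided at the points $t_n$ of
Table~\ref{tab:check}. The function $P$ is convex, being a product of
nonnegative, nonincreasing convex functions. The curvature of $h$ is therefore
bounded above by the sum of
\begin{align*}
v''&=42t^{-8}-24t^{-5},\\
-f_1''&=0.691\,\alpha^2\,(s^3-6.3s^2+11.25s-12.951)\,e^{-s},\\
-f_2''&=0.34182\,(0.9t-3.1)\,e^{-0.9t}.
\end{align*}
Each of these has a single turning point:
\begin{itemize}
\item $v''$ decreases until $t^3=2.8$ and then increases.
\item $-f_1''$ is negative for $t\le1.28$, rises to a maximum below $0.88$
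between $t=1.75$ and $1.76$, and then decreases.
\item $-f_2''$ is negative for $t\le3.44$, rises to a maximum below $0.00567$ at
$t=41/9$, and then decreases.
\end{itemize}
The maximum of each on $[t_n,t_{n+1}]$ is thus an endpoint value or one of the
two stated peaks. The tabulated $K_n$ is an upper bound on the sum of the three
maxima, and the tabulated $h_n$ is a lower bound on $h(t_n)$.

Put $\ell=t_{n+1}-t_n$. At $t=t_n+\lambda\ell$ with $0\le\lambda\le1$, concavity
of $h-K_nt^2/2$ gives
\[
h\ge(1-\lambda)h_n+\lambda h_{n+1}-\tfrac12K_n\ell^2\lambda(1-\lambda).
\]
The minimum of $h_n/\lambda+h_{n+1}/(1-\lambda)$ is
$(\sqrt{h_n}+\sqrt{h_{n+1}})^2$. So $h$ is positive on the whole interval
provided that
\begin{equation}\label{eq:test}
\sqrt{h_n}+\sqrt{h_{n+1}}>\ell\,\sqrt{K_n/2}.
\end{equation}
All 27 intervals of Table~\ref{tab:check} satisfy Eq.~(\ref{eq:test}). The
closest case is $[3.5,4]$, where the two sides are $0.068$ and $0.062$. This
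proves Eq.~(\ref{eq:pair}).

\begin{table}[t]
\caption{\label{tab:check}Values of the functions in Eq.~(\ref{eq:pair}). The
entries $h_n$ are rounded down. The curvature bounds $K_n$ refer to
$[t_n,t_{n+1}]$ and are rounded up.}
\begin{ruledtabular}
\begin{tabular}{lrrrll}
$t_n$&$v$&$f_1+f_2$&$P$&$h_n$&$K_n$\\ \hline
0.7  &$ 2.66896$&$-0.99404$&1.18818&2.47   &586\\
0.8  &$-0.09155$&$-1.04481$&0.51103&0.444  &178\\
0.87 &$-0.73106$&$-1.04941$&0.23794&0.082  &80\\
0.91 &$-0.89306$&$-1.04283$&0.13311&0.018  &51\\
0.935&$-0.95010$&$-1.03580$&0.08321&0.0045 &39\\
0.955&$-0.97806$&$-1.02873$&0.05124&0.0014 &31\\
0.975&$-0.99377$&$-1.02046$&0.02618&0.0025 &25\\
1    &$-1.00000$&$-1.00860$&0.00509&0.0055 &18\\
1.025&$-0.99490$&$-0.99518$&0&0.0023 &14\\
1.045&$-0.98470$&$-0.98345$&0&0.00079&11\\
1.07 &$-0.96625$&$-0.96766$&0&0.0034 &8\\
1.15 &$-0.88270$&$-0.91035$&0&0.029  &2.7\\
1.4  &$-0.59605$&$-0.70039$&0&0.106  &0.3\\
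2    &$-0.23438$&$-0.29382$&0&0.061  &0.53\\
2.5  &$-0.12390$&$-0.13657$&0&0.014  &0.25\\
2.8  &$-0.08903$&$-0.09106$&0&0.0040 &0.13\\
3    &$-0.07270$&$-0.07192$&0&0.0012 &0.07\\
3.15 &$-0.06296$&$-0.06137$&0&0.00045&0.05\\
3.3  &$-0.05488$&$-0.05313$&0&0.00029&0.04\\
3.5  &$-0.04610$&$-0.04468$&0&0.00062&0.031\\
4    &$-0.03101$&$-0.03088$&0&0.0019 &0.013\\
5    &$-0.01594$&$-0.01607$&0&0.0021 &0.0033\\
6    &$-0.00924$&$-0.00820$&0&0.0010 &0.0022\\
7    &$-0.00582$&$-0.00403$&0&0.00025&0.0011\\
7.5  &$-0.00474$&$-0.00279$&0&0.00010&0.0008\\
8    &$-0.00390$&$-0.00192$&0&0.00006&0.0007\\
9    &$-0.00274$&$-0.00090$&0&0.00020&0.0003\\
10   &$-0.00200$&$-0.00041$&0&0.00046&
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip
It remains to add up. Summing Eq.~(\ref{eq:pair}) over ordered pairs gives
\[
2E\ge\langle f_1\rangle+\langle f_2\rangle+\sum_{i\ne j}P(r_{ij}^2)
-N\,[f_1(0)+f_2(0)]-0.00205\,N(N-1).
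\]
Since $f_1(0)+f_2(0)=3.401641$, Eqs.~(\ref{eq:sum2}) and (\ref{eq:sum1}) yield
\begin{equation}
2E\ge-(3.3996+A\theta)\,N-0.007136\,N^2 .
\end{equation}
Inserting the two values of $\theta$ from Eq.~(\ref{eq:thetaN}), with
$13.9505<A<13.9506$, gives Eqs.~(\ref{eq:small}) and (\ref{eq:large}). At $N=98$
the right-hand side of Eq.~(\ref{eq:small}) is $-654.95\ldots$, which completes
the proof of Eq.~(\ref{eq:main}).

The remaining gap of $111\epsilon$ is far larger than the $0.022\epsilon$ by
which the tetrahedron beats its icosahedral rival \cite{LearyDoye}, so the bound
cannot decide between morphologies. We expect most of the gap to lie on the
side of the lower bound. In particular, Blichfeldt's ceiling allows a packing
fraction of $0.884$, against $0.740$ for close packing, and a better kernel
should recover part of this loss. The $N^2$ term comes mainly from treating the
long-range attraction with no ceiling at all, and it is this term that limits
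the useful range of $N$. The constants in Eqs.~(\ref{eq:f1})--(\ref{eq:P}) were
chosen for $N=98$, and other choices should do better at other sizes.

\end{document}
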